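\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\an}{{\rm an}}
\newcommand{\red}{{\rm red}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}

\title{Endomorphisms of zero entropy without good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove a conjecture of Favre, Truong and Xie, according to which a polarized endomorphism over a complete non-archimedean field has good reduction whenever its topological entropy on the Berkovich space vanishes. Over every non-trivially valued field and in every dimension $N\geq 2$, we construct open sets of endomorphisms of $\P^N$ which have zero entropy, although none of their iterates extends to a model, even after a field extension. In residue characteristic $0$, all degrees $d\geq 2$ occur. The equilibrium measure of these maps is the Dirac mass at a point which is not divisorial.
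\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37P50, 37P55, 37B40, 14G22.

\tableofcontents

\section{Introduction} \label{intro}

This paper deals with the relation between entropy and reduction for endomorphisms of projective varieties over a non-archimedean field. Over $\C$, an endomorphism of degree $d$ of $\P^N$ always has topological entropy $N\log d$, see \cite{Gromov}. Over a complete non-archimedean field $k$, the entropy is computed on the Berkovich space. It depends on the map and it may vanish. One would like to know when this happens.

There is an algebraic sufficient condition. An endomorphism $f$ of a projective variety $X$ is said to have {\it good reduction} if it extends to an endomorphism of some flat projective model of $X$ over the valuation ring of $k$. The model may be singular. Favre, Truong and Xie proved that a surjective endomorphism with good reduction has zero entropy \cite[Theorem 2]{FTX}. For rational functions of degree at least $2$ on $\P^1$, the converse is a theorem of Favre and Rivera-Letelier \cite{FR}.

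Recall that $f$ is {\it polarized} if $f^*\mathcal{L}\simeq\mathcal{L}^{\otimes d}$ for some ample line bundle $\mathcal{L}$ and some $d\geq 2$. Conjecture 1 in \cite{FTX} asserts that {\it over any complete non-archimedean field, a polarized endomorphism of zero entropy has good reduction}.

We show that this is false. Take for instance $k=\Q_p$ and the endomorphism of $\P^2$ given by
$$f[x_0:x_1:x_2]=\big[\,p(x_1+x_2)^p-px_0^p\,:\,p(x_1+x_2)^p\,:\,x_2^p-x_0^{p-1}(x_1+x_2)\,\big].$$
We will see that $f$ has zero entropy and extends to no model of $\P^2$. Here is the general result. We denote by $\tilde k$ the residue field of $k$.

\begin{theorem} \label{th_main}
Let $k$ be a field which is complete for a non-trivial non-archimedean absolute value. Let $N\geq 2$ and $d\geq 2$ be integers. Assume that one of the following conditions holds:
\begin{enumerate}
\item $\tilde k$ has characteristic $0$;
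\item $\tilde k$ has characteristic $p>0$ and $d$ is a power of $p$;
\item $k$ is algebraically closed and $N=d=2$.
\end{enumerate}
Then there is a non-empty open set of endomorphisms $f$ of degree $d$ of $\P^N_k$ with the following property. For every complete extension $k'$ of $k$, the topological entropy of $f$ on $\P^{N,\an}_{k'}$ is zero, and no iterate of $f$ has good reduction over $k'$.
\end{theorem}

Openness refers to the topology given by the absolute value on the coefficients. Since these maps are polarized, the first two cases disprove the conjecture over every non-trivially valued field and in every dimension $N\geq 2$. When the absolute value is trivial, a variety is its own model and there is no question. The third case shows that over $\C_p$ the degree need not be divisible by $p$.

Our maps have the form
$$f=[\epsilon G_0:\epsilon G_1:G_2:\cdots:G_N]\quad\text{with}\quad 0<|\epsilon|<1,$$
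where the forms $G_j$ have integral coefficients. An orbit either falls into a trapping region, or stays forever above the curve $\Gamma$ defined by the reductions of $G_2,\ldots,G_N$. In the second case, its reduction follows an algebraic correspondence on $\Gamma$ with $d^{N-1}$ branches. The map expands transversally to $\Gamma$, and this excludes good reduction.

One could expect the choice of a branch at each step to create entropy. However, an invariant measure only sees the generic point of $\Gamma$ and the points which lie on periodic orbits of the correspondence. We arrange that, above the generic point, all sequences of branches are Galois conjugate. They then define a single point of the Berkovich space. We also arrange that distinct periodic orbits of the correspondence are disjoint. What remains is the dynamics of analytic self-maps of discs and polydiscs, whose entropy vanishes by another theorem of \cite{FTX}.

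Several ingredients come from earlier work. The coding of orbits by a contraction on a space of sequences is the anti-integrable method of Aubry and Abramovici \cite{AA}. The use of the variational principle, together with the fact that measures become atomic after reduction, follows \cite{FTX} and goes back to Gignac \cite{Gignac1}. The iterated fibre products of $\Gamma$ form a recursive tower of curves, as in Garcia and Stichtenoth \cite{GS}, and in characteristic $0$ we prove their irreducibility by the usual ramification argument.

The paper is organized in the following way. Section \ref{section_Berkovich} collects the facts on Berkovich spaces, entropy and models that we need. In Section \ref{section_basic} we describe the orbits of the above maps. A criterion for zero entropy and bad reduction is proved in Section \ref{section_entropy}. It is checked in Section \ref{section_examples} for three families, which gives Theorem \ref{th_main}. The equilibrium measure is computed in Section \ref{section_measure}.

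For other aspects of non-archimedean dynamics in higher dimension, see Gignac \cite{Gignac2} for maps of good reduction, Allen-DeMark-Petsche \cite{ADP} for H\'enon maps and their horseshoes, and Filip \cite{Filip} for automorphisms of K3 surfaces.

\section{Berkovich spaces, entropy and models} \label{section_Berkovich}

This section fixes the notation and contains two elementary lemmas. Our reference for Berkovich spaces is \cite{Berkovich}.

\medskip
\noindent
{\bf $\bullet$ Valued fields.}
All valued fields are complete, non-archimedean and non-trivially valued, and all extensions of valued fields are isometric. For such a field $L$, we denote by $L^\circ$ its valuation ring, by $L^{\circ\circ}$ its maximal ideal and by $\tilde L$ its residue field. Vectors are endowed with the maximum norm $\|\cdot\|$. We use three classical facts, see \cite{Berkovich,Bourbaki}.

\begin{enumerate}
\item[(V1)] Two extensions of a valued field $H$ embed over $H$ in a common extension.
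\item[(V2)] If $L$ is the completed algebraic closure of $H$, then $\tilde L$ is an algebraic closure of $\tilde H$. Every automorphism of $\tilde L$ over $\tilde H$ is induced by an isometric automorphism of $L$ over $H$.
\item[(V3)] If $L$ is an extension of $k$ and the residue $\tilde z$ of $z\in L^\circ$ is transcendental over $\tilde k$, then the absolute value on $k(z)$ is the Gauss norm. Its residue field is $\tilde k(\tilde z)$.
\end{enumerate}

The elements of $L^\circ[[t_1,\ldots,t_m]]$ are the analytic functions bounded by $1$ on the open unit polydisc. The supremum norm of such a function is the supremum of the absolute values of its coefficients, and the ring is complete for this norm. For every extension $L'$ of $L$, these functions are $1$-Lipschitz on $(L'^{\circ\circ})^m$. Those with constant term in $L^{\circ\circ}$ take values in $L'^{\circ\circ}$, so they can be substituted into other such functions.

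\medskip
\noindent
{\bf $\bullet$ Analytification and reduction.}
The Berkovich space $\P^{N,\an}_k$ is compact and Hausdorff. Every point of $\P^N(L)$, for $L$ an extension of $k$, defines a point of this space. Conversely, every $x\in\P^{N,\an}_k$ is defined by a point with coordinates in its completed residue field $\Hc(x)$. Two points of $\P^N(L)$ which are conjugate under an isometric $k$-automorphism of $L$ define the same point. The natural map $\P^{N,\an}_L\to\P^{N,\an}_k$ is continuous and surjective.

A point $x\in\P^N(L)$ has a {\it normalized lift}, that is, a vector of homogeneous coordinates $\hat x$ with $\|\hat x\|=1$. The residues of these coordinates define the {\it reduction} of $x$, which is a point of $\P^N(\tilde L)$. This induces a map $\red$ from $\P^{N,\an}_k$ to the scheme $\P^N_{\tilde k}$. For $a\in\P^N(\tilde k)$, the {\it residue class} $B_a:=\red^{-1}(a)$ is open.

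\medskip
\noindent
{\bf $\bullet$ Topological entropy.}
Let $f$ be a continuous self-map of a compact Hausdorff space. Its topological entropy $\htop(f)$ is defined with finite open covers. We call a set $Z$ {\it invariant} if $f(Z)\subset Z$. Entropy does not increase when we pass to a factor or to a compact invariant subset. On a finite union of compact invariant sets, it is the maximum of the entropies on these sets. We also have $\htop(f^m)=m\,\htop(f)$.

The variational principle does not require metrizability, see \cite{Goodman,Goodwyn} and \cite[Section 1.2]{FTX}.

\begin{theorem}[Goodman, Goodwyn] \label{th_variational}
The topological entropy of $f$ is the supremum of the metric entropies of its invariant Radon probability measures.
\end{theorem}

The next result is \cite[Theorem 4]{FTX}. We only apply it to closed discs and polydiscs.

\begin{theorem}[Favre-Truong-Xie] \label{th_affinoid}
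Every analytic self-map of an affinoid domain has zero topological entropy.
\end{theorem}

\begin{lemma} \label{lemma_countable}
Assume that each invariant Radon probability measure of $f$ gives full mass to some countable union of compact invariant sets of zero entropy. Then $\htop(f)=0$.
\end{lemma}
\proof
Let $\nu$ be such a measure, $\mathcal{P}$ a finite Borel partition and $0<\theta<1$. A finite union $Z$ of the given compact sets satisfies $\nu(Z)\geq 1-\theta$. Since $Z\subset f^{-1}(Z)$ and these two sets have the same mass, the restrictions of $\nu$ to $Z$ and to its complement are invariant. The first one has zero entropy by Theorem \ref{th_variational}. As the entropy $h_\nu(f,\mathcal{P})$ is affine in $\nu$, we get $h_\nu(f,\mathcal{P})\leq\theta\log\#\mathcal{P}$. Hence $\nu$ has zero entropy, and we apply Theorem \ref{th_variational} again.
\endproof

\smallskip
\noindent
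{\bf $\bullet$ An obstruction to good reduction.}
A {\it model} of a projective $k$-variety $X$ is a flat projective $k^\circ$-scheme with generic fibre $X$. We say that a fixed point $o\in X(L)$ of an endomorphism is {\it stable} if it has a basis of invariant neighbourhoods in $X(L)$.

\begin{lemma} \label{lemma_stable}
If an endomorphism $f$ of $X$ has good reduction, then for every extension $L$ of $k$, all fixed points of $f$ in $X(L)$ are stable.
\end{lemma}
\proof
Let $\mathfrak{X}\subset\P^M_{k^\circ}$ be a model to which $f$ extends. We have $X(L)=\mathfrak{X}(L^\circ)$. For a fixed point $o$ and for $c\in L^{\circ\circ}\setminus\{0\}$, let $U_c$ be the set of points having the same image as $o$ in $\mathfrak{X}(L^\circ/cL^\circ)$. These sets are the traces on $X(L)$ of balls of $\P^M(L)$ centered at $o$, so they form a basis of neighbourhoods. They are invariant because $f$ acts on $\mathfrak{X}(L^\circ/cL^\circ)$.
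\endproof

\section{Basic properties of the degenerate maps} \label{section_basic}

In this section and the next one, $k$ is algebraically closed. We introduce our maps and describe their orbits in terms of a correspondence over the residue field.

Fix $N\geq 2$ and $d\geq 2$. We split a vector $x=(x_0,\ldots,x_N)$ into
$$x':=(x_0,x_1)\quad\text{and}\quad x'':=(x_2,\ldots,x_N).$$
Let $g=(g_0,\ldots,g_N)=(g',g'')$ be a system of homogeneous polynomials of degree $d$ in $x$ over an algebraically closed field $\kappa$. Define $\Gamma:=\{g''=0\}\subset\P^N_\kappa$. We always assume that
\begin{equation} \label{eq_disjoint}
\Gamma\cap\{x'=0\}=\varnothing\quad\text{and}\quad\Gamma\cap\{g'=0\}=\varnothing.
\end{equation}
The set $\Gamma$ is defined by $N-1$ equations and misses a linear subspace of codimension $2$. So it has pure dimension $1$. Consider the two morphisms
$$\pi:=[x_0:x_1]\quad\text{and}\quad\phi:=[g_0:g_1]$$
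from $\Gamma$ to $\P^1$. They pull back $\Oc(1)$ to the ample bundles $\Oc_\Gamma(1)$ and $\Oc_\Gamma(d)$ respectively. Hence they are finite and surjective, and they do not coincide on any component of $\Gamma$.

\begin{definition} \rm
A {\it chain} is a finite or infinite sequence $a_0,a_1,\ldots$ of points of $\Gamma$, with coordinates in a field containing $\kappa$, such that $\phi(a_n)=\pi(a_{n+1})$ for all $n$. A {\it cycle} is an infinite periodic chain in $\Gamma(\kappa)$. A point of $\Gamma$ is {\it regular} if the square matrix $\partial g''/\partial x''$ is invertible at this point.
\end{definition}

Take now $\kappa=\tilde k$. Let $G=(G',G'')$ be any system of forms of degree $d$ over $k^\circ$ whose reduction is $g$. Fix $\epsilon\in k$ with $0<|\epsilon|<1$ and define
\begin{equation} \label{eq_f}
f:=[\epsilon G':G''].
\end{equation}
By (\ref{eq_disjoint}), the $G_j$ have no common zero in $\P^N$. So $f$ is an endomorphism of degree $d$. The {\it itinerary} of a point $x\in\P^N(L)$ is the sequence of the reductions of $x,f(x),f^2(x),\ldots$

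For $x\in\P^{N,\an}_k$ with normalized lift $\hat x$, put
$$u(x):=\|\hat x'\|\quad\text{and}\quad v(x):=\|G''(\hat x)\|.$$
These are continuous functions with values in $[0,1]$. We have $v(x)<1$ exactly when $\red(x)\in\Gamma$. Define the compact sets
$$A:=\{u\leq|\epsilon|\}\quad\text{and}\quad K:=\big\{x,\ v(f^n(x))\leq|\epsilon|\text{ for all }n\geq 0\big\}.$$

\begin{proposition} \label{prop_K}
The set $A$ is invariant and $K$ is the complement of $\bigcup_{n\geq 0}f^{-n}(A)$. In particular, $f^{-1}(K)=K$. The itinerary of any point of $K$ is a chain.
\end{proposition}
\proof
By (\ref{eq_disjoint}), we have
$$\max(u(x),v(x))=1\quad\text{and}\quad\max(\|G'(\hat x)\|,v(x))=1.$$
If $v(x)>|\epsilon|$, then (\ref{eq_f}) gives
\begin{equation} \label{eq_escape}
u(f(x))\leq|\epsilon|/v(x)<1.
\end{equation}
So $f$ sends $\{v=1\}$ into $A$. Since $\{u<1\}\subset\{v=1\}$, we deduce that $f(A)\subset A$, and that $f^2(x)\in A$ whenever $v(x)>|\epsilon|$. As $v=1$ on $A$, the first two assertions follow.

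If $v(x)\leq|\epsilon|$, the reduction $a$ of $x$ belongs to $\Gamma$ and $\|G'(\hat x)\|=1$. Therefore,
\begin{equation} \label{eq_lift}
\big(G'(\hat x),\epsilon^{-1}G''(\hat x)\big)\ \text{ is a normalized lift of } f(x).
\end{equation}
The first two coordinates of the reduction of $f(x)$ then define the point $\phi(a)$ of $\P^1$. This gives the last assertion.
\endproof

\begin{proposition} \label{prop_A}
The restriction of $f$ to $A$ has zero entropy.
\end{proposition}
\proof
The polynomial map $F:=(\epsilon G',G'')$ sends the closed unit polydisc of dimension $N+1$ into itself. It has zero entropy there by Theorem \ref{th_affinoid}. Consider the compact subset $\hat A:=\{\|x'\|\leq|\epsilon|,\ \|x''\|=1\}$ of this polydisc. We have $\|G''\|=1$ on $\hat A$ by (\ref{eq_disjoint}), so $\hat A$ is invariant. The projection $\hat A\to A$ is continuous and surjective, and it makes $f_{|A}$ a factor of $F_{|\hat A}$.
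\endproof

We now describe the points with a given itinerary. Let $L$ be an extension of $k$ and $a\in\Gamma(\tilde L)$ a regular point. Choose $i\in\{0,1\}$ such that $x_i(a)\not=0$. In the chart $x_i=1$, points are written $(x_{1-i},x'')$. By Hensel's lemma, $a$ lifts to a point $(b,c)$ with coordinates in $L^\circ$ at which $G''$ vanishes. In this chart, put
$$t:=x_{1-i}-b\quad\text{and}\quad s:=G''(x).$$
The Jacobian determinant of $(t,s)$ at $(b,c)$ is a unit of $L^\circ$. By the formal inverse function theorem, $x''=Y(t,s)$ for a vector $Y$ of power series over $L^\circ$. For every extension $L'$ of $L$, the map $(t,s)$ is then a bijection from the set of points of $\P^N(L')$ with reduction $a$ onto $(L'^{\circ\circ})^N$. We fix these choices for each $a$ and call $(t,s)$ the {\it adapted coordinates} at $a$.

\begin{proposition} \label{prop_coding}
Let $(a_n)_{n\geq 0}$ be a chain of regular points of $\Gamma(\tilde L)$. There are series $T_n\in L^\circ[[t]]$ and $S_n\in(\epsilon L^\circ[[t]])^{N-1}$, with $T_0=t$ and $|T_n(0)|<1$, such that the following holds for every extension $L'$ of $L$. A point $x\in\P^N(L')$ with adapted coordinates $(t,s)$ at $a_0$ has itinerary $(a_n)$ if and only if $s=S_0(t)$. In this case, the adapted coordinates of $f^n(x)$ at $a_n$ are $(T_n(t),S_n(t))$.
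\end{proposition}
\proof
We first write $f$ in adapted coordinates. Fix $n$, and let $j$, $b^*$ and $Y^*$ be the index, the constant and the series attached to $a_{n+1}$. Since $\phi(a_n)=\pi(a_{n+1})$, we have $g_j(a_n)\not=0$. So in the chart and in the adapted coordinates at $a_n$, the polynomial $G_j$ becomes an invertible element of $L^\circ[[t,s]]$. Moreover, the series
$$P_n:=G_{1-j}/G_j-b^*$$
has its constant term in $L^{\circ\circ}$. In the chart $x_j=1$, the image under $f$ of the point with coordinates $(t,s)$ is $\big(b^*+P_n,\ s/(\epsilon G_j)\big)$. Define
$$Q_n(t,s,s^*):=G_j(t,s)\,Y^*\big(P_n(t,s),s^*\big).$$
Then the orbits with itinerary $(a_n)$ correspond exactly to the sequences $(t_n,s_n)$ in $(L'^{\circ\circ})^N$ such that
\begin{equation} \label{eq_system}
t_{n+1}=P_n(t_n,s_n)\quad\text{and}\quad s_n=\epsilon\,Q_n(t_n,s_n,s_{n+1})\quad\text{for all }n\geq 0.
\end{equation}
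All the series $P_n,Q_n$ have coefficients in $L^\circ$, so they are $1$-Lipschitz.

Consider two solutions $(t_n,s_n)$ and $(\bar t_n,\bar s_n)$ with $t_0=\bar t_0$. Put $\rho:=\sup_n\|s_n-\bar s_n\|$. The first equation gives by induction $|t_n-\bar t_n|\leq\rho$ for all $n$. The second one then gives $\rho\leq|\epsilon|\rho$. Hence $\rho=0$, and a solution is determined by $t_0$.

For the existence, consider the space of sequences $(S_n)_{n\geq 0}$ in $(\epsilon L^\circ[[t]])^{N-1}$. It is complete for the supremum distance. Given such a sequence, define $T_0:=t$ and $T_{n+1}:=P_n(T_n,S_n)$. These series have constant terms in $L^{\circ\circ}$. By the same estimates as above, the map
$$(S_n)_{n\geq 0}\mapsto\big(\epsilon\,Q_n(T_n,S_n,S_{n+1})\big)_{n\geq 0}$$
is an $|\epsilon|$-Lipschitz self-map of this space. Its fixed point, evaluated at $t_0\in L'^{\circ\circ}$, is the solution of (\ref{eq_system}) with initial value $t_0$.
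\endproof

\section{Thin correspondences and vanishing of entropy} \label{section_entropy}

We now give conditions on $g$ under which the map (\ref{eq_f}) is a counterexample to the conjecture. Let $\Gamma_n\subset\Gamma^{n+1}$ be the algebraic set of chains $(a_0,\ldots,a_n)$. The map $\Gamma_n\to\P^1$ given by $\pi(a_0)$ is finite, and $\Gamma_0=\Gamma$.

\begin{definition} \rm \label{def_thin}
We say that $g$ is {\it thin} if it satisfies (\ref{eq_disjoint}) and the following conditions:
\begin{enumerate}
\item[(T1)] two cycles with the same first term are equal;
\item[(T2)] every term of a cycle is a regular point;
\item[(T3)] $\Gamma_n$ is irreducible for every $n\geq 0$.
\end{enumerate}
\end{definition}

For cycles of a given period, (T1) and (T2) say that certain constructible sets are empty. So thinness is not affected by an extension of the algebraically closed field $\kappa$. A system over an arbitrary field is called thin if it is thin over an algebraic closure.

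\begin{theorem} \label{th_criterion}
Let $f$ be the map (\ref{eq_f}) and assume that $g$ is thin. Then $f$ has zero entropy on $\P^{N,\an}_k$. Moreover, $f$ has a fixed point in $\P^N(k)$ which is not stable for any iterate of $f$.
\end{theorem}

The proof uses two lemmas, in which $g$ is assumed to be thin. Observe first that the hypersurface $\{x_0g_1=x_1g_0\}$ meets the curve $\Gamma$. So there is a point $a_*\in\Gamma(\tilde k)$ with
$$\phi(a_*)=\pi(a_*).$$
It defines a constant cycle and is regular by (T2). Since $\Gamma$ is irreducible, its non-regular points form a finite subset of $\Gamma(\tilde k)$. Denote by $\eta$ the generic point of $\Gamma$.

\begin{lemma} \label{lemma_generic}
There is exactly one point $\zeta\in K$ such that $\red(\zeta)=\eta$. We have $f^{-1}(\zeta)=\{\zeta\}$, and the residue field of $\Hc(\zeta)$ has transcendence degree $1$ over $\tilde k$.
\end{lemma}
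\proof
Let $H$ be the completion of $k(z)$ for the Gauss norm and $L$ its completed algebraic closure. So $\tilde L$ is an algebraic closure of $\tilde k(\tilde z)$.

Consider an infinite chain $(a_n)$ over a field containing $\tilde L$, with $\pi(a_0)=[1:\tilde z]$. Such chains exist because $\pi$ is surjective. Since $\pi$ is finite, we obtain by induction that $a_n\in\Gamma(\tilde L)$. Since $\phi$ is finite, we also obtain that $a_n\not\in\Gamma(\tilde k)$. Hence all the $a_n$ are regular. Note that the adapted coordinate $t$ only depends on $[x_0:x_1]$. By Proposition \ref{prop_coding}, over any extension of $L$ there is a unique point with itinerary $(a_n)$ and with $x_1/x_0=z$, and this point belongs to $\P^N(L)$. Denote it by $X(a)$. Its orbit avoids $A$, so it defines a point of $K$ with reduction $\eta$.

Conversely, let $x\in K$ be such that $\red(x)=\eta$. The residue of $x_1/x_0\in\Hc(x)$ is transcendental over $\tilde k$. By (V3), we can view $\Hc(x)$ as an extension of $H$ with $z=x_1/x_0$. By (V1), $x$ is defined by a point with coordinates in an extension of $L$ and with $x_1/x_0=z$. Its itinerary is a chain $(a_n)$ as above. So $x$ is defined by $X(a)$. In particular, $H\subset\Hc(x)\subset L$, which gives the assertion on the transcendence degree.

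We now compare two chains $(a_n)$ and $(c_n)$ of this kind. For each $n$, the points $(a_0,\ldots,a_n)$ and $(c_0,\ldots,c_n)$ of the curve $\Gamma_n$ are not defined over $\tilde k$. By (T3), both lie over its generic point. Hence there is a $\tilde k$-isomorphism
$$\tilde k(a_0,\ldots,a_n)\to\tilde k(c_0,\ldots,c_n)$$
which sends $a_j$ to $c_j$ for $j\leq n$. These isomorphisms are compatible and fix $\tilde z$. Their union extends to an automorphism of $\tilde L$ over $\tilde k(\tilde z)$. By (V2), it is induced by an isometric automorphism $\sigma$ of $L$ over $H$.

The automorphism $\sigma$ commutes with $f$ and fixes $z$. So $\sigma(X(a))$ has itinerary $(c_n)$ and is equal to $X(c)$. Therefore, $X(a)$ and $X(c)$ define the same point $\zeta$ of $\P^{N,\an}_k$.

Finally, if $f(x)=\zeta$, then $x\in K$ and $\phi(\red(x))$ is the generic point of $\P^1$. So $\red(x)=\eta$ and $x=\zeta$. As $f$ is surjective, we get $f^{-1}(\zeta)=\{\zeta\}$.
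\endproof

\begin{lemma} \label{lemma_cycle}
The set of points of $\P^{N,\an}_k$ whose itinerary is a given cycle is contained in a countable union of compact invariant sets of zero entropy.
\end{lemma}
\proof
Let $m$ be a period of the cycle. By (T2), we can apply Proposition \ref{prop_coding} with $L=k$. The set in question is the image of the open unit Berkovich disc under the analytic map $\psi$ given in adapted coordinates by $\psi(t)=(t,S_0(t))$. The point $f^m(\psi(t))$ has the same itinerary as $\psi(t)$, so
$$f^m\circ\psi=\psi\circ T_m.$$

For $r\in|k^*|$ with $|T_m(0)|\leq r<1$, the series $T_m$ defines an analytic self-map of the closed disc $D_r$ of center $0$ and radius $r$. This map has zero entropy by Theorem \ref{th_affinoid}. For every $j$, the restriction of $f^m$ to $f^j(\psi(D_r))$ is a factor of it. Hence $\bigcup_{0\leq j<m}f^j(\psi(D_r))$ is a compact invariant set on which $f$ has zero entropy. It remains to take a sequence of radii tending to $1$.
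\endproof

\noindent
{\bf Proof of Theorem \ref{th_criterion}.}
Let $\nu$ be an invariant Radon probability measure. The sets $f^{-n}(A)$ increase and have the same mass. So by Proposition \ref{prop_K}, $\nu$ is carried by $A\cup K$.

By Lemma \ref{lemma_generic}, $K\setminus\{\zeta\}$ is invariant and is covered by the disjoint open sets $B_a$ with $a\in\Gamma(\tilde k)$. A compact subset of $K\setminus\{\zeta\}$ meets only finitely many of them. Since $\nu$ is inner regular, its restriction to $K\setminus\{\zeta\}$ is carried by countably many $B_a$.

Fix $a$ such that $\nu(K\cap B_a)>0$. By Poincar\'e's recurrence theorem, for almost every point of $K\cap B_a$, the itinerary $(a_n)$ satisfies $a_m=a_0=a$ for arbitrarily large $m$. For each such $m$, repeating the block $(a_0,\ldots,a_{m-1})$ gives a cycle with first term $a$. By (T1), this cycle depends neither on $m$ nor on the point. So almost every point of $K\cap B_a$ has this cycle as its itinerary.

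By Lemma \ref{lemma_cycle}, $\nu$ is carried by $A$, by the fixed point $\zeta$ and by countably many other compact invariant sets of zero entropy. Proposition \ref{prop_A} and Lemma \ref{lemma_countable} give $\htop(f)=0$.

We turn to the second assertion. Apply Proposition \ref{prop_coding} to the constant cycle $a_*$. The reduction of $T_1=P_0(t,S_0)$ is that of $P_0(t,0)$. It is the expansion of $\phi$ on $\Gamma$ at $a_*$ in terms of the local coordinate given by $\pi$. Since $\phi\not=\pi$ on $\Gamma$, the reduction of $T_1(t)-t$ is a non-zero series, which vanishes at $0$. The Newton polygon of $T_1(t)-t$ shows that it has a root $t_*\in k^{\circ\circ}$. The point $o$ with adapted coordinates $(t_*,S_0(t_*))$ is then fixed by $f$.

Suppose that $o$ is stable for $f^m$. By continuity, there is a neighbourhood $U$ of $o$ in $\P^N(k)$ such that $f^m(U)\subset U$ and $f^j(U)\subset B_{a_*}$ for $0\leq j<m$. All points of $U$ have the constant itinerary $a_*$. So $U$ is contained in the curve $\{s=S_0(t)\}$. This is impossible because $N\geq 2$.
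\hfill $\square$

\begin{remark} \rm
Condition (T1) cannot be removed. Suppose that two distinct cycles of regular points have the same first term. The chains formed with their terms constitute a subshift of finite type of positive entropy. Around each of these finitely many terms, take the closed polydisc of radius $r$ in adapted coordinates, with $r<1$ close to $1$. By (\ref{eq_system}), each chain of the subshift is the itinerary of an orbit which stays in these polydiscs, namely the one with $t_0=0$. So the subshift is a factor of a compact invariant set, and $\htop(f)>0$.
\end{remark}

\section{Construction of thin correspondences} \label{section_examples}

We give one construction for each case of Theorem \ref{th_main}. Throughout this section, $\P^1$ is endowed with the affine coordinate $z=x_1/x_0$. So $\pi=x_1/x_0$ and $\phi=g_1/g_0$.

We will use the following remark. Condition (T1) holds if each term of a cycle determines the next one. It also holds if each term determines the preceding one, as we see by going backwards from a common period of the two cycles.

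\medskip
\noindent
{\bf $\bullet$ Characteristic zero.}
Here we control the cycles with the usual absolute value of $\C$.

\begin{proposition} \label{prop_zero}
For all $N\geq 2$ and $d\geq 2$, there is a thin system over $\Q$.
\end{proposition}
\proof
It is enough to check thinness over $\C$. Define
$$g_j:=x_j^d-x_1^d+jx_0^d\quad\text{for}\quad 2\leq j\leq N,$$
and let $\Sigma$ be the set of $z\in\C$ such that $z^d\in\{2,\ldots,N\}$. The curve $\Gamma$ misses $\{x'=0\}$. Its regular points are those outside $\pi^{-1}(\Sigma)$, and $\pi$ is a local biholomorphism at these points. At a point of $\pi^{-1}(\Sigma)$, exactly one of $x_2,\ldots,x_N$ vanishes and $x_1\not=0$. The Jacobian criterion then shows that $\Gamma$ is smooth.

We choose two forms $R_0,R_1$ of degree $d$ over $\Q$ such that:
\begin{enumerate}
\item[(a)] the zeros of $R_0$ on $\Gamma$ are simple, and their images by $\pi$ are pairwise distinct and lie outside $\Sigma\cup\{0\}$;
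\item[(b)] $R_1$ does not vanish at these zeros, and the function $h:=R_1/R_0$ on $\Gamma$ is injective on $\pi^{-1}(0)$ and unramified at each point of this set.
\end{enumerate}
A general $R_0$ satisfies (a). Indeed, its zeros are simple by Bertini's theorem and avoid any given finite set. The pairs of distinct points in a fibre of $\pi$ form a family of dimension $1$, while vanishing on such a pair imposes two independent conditions. Once $R_0$ is fixed, a general $R_1$ satisfies (b), because forms of degree $d$ separate points and tangent vectors. As $\Q$ is infinite, both forms can be taken over $\Q$.

Choose a small disc $\Delta$ centered at $0$ whose closure contains no point of $\Sigma$ and no image by $\pi$ of a pole of $h$. By (b), we can assume that $h$ is injective on $\Omega_0:=\pi^{-1}(\Delta)$. By (a), there is an open neighbourhood $\Omega$ of the poles of $h$ on which $\pi$ is injective and $h:\Gamma\to\P^1$ is unramified, and such that
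$$\pi(\Omega)\cap(\Sigma\cup\Delta)=\varnothing.$$
The function $h$ is bounded outside $\Omega$. Put $g_0:=R_0$ and $g_1:=\delta R_1$, where $\delta\in\Q^*$ is so small that $\phi=\delta h$ satisfies
\begin{equation} \label{eq_trap}
\phi(\Gamma\setminus\Omega)\subset\Delta.
\end{equation}
Condition (\ref{eq_disjoint}) holds by (b).

If a term of a chain is outside $\Omega$, then by (\ref{eq_trap}) all the following terms are in $\Omega_0$. So a cycle lies entirely in $\Omega$ or entirely in $\Omega_0$. These two sets are disjoint and consist of regular points, which gives (T2). For cycles in $\Omega$, each term determines the next one, because $\pi$ is injective on $\Omega$. For cycles in $\Omega_0$, each term determines the preceding one, because $\phi$ is injective on $\Omega_0$. This gives (T1).

We prove (T3) by induction. For $n=0$, put $M:=\C(z)$ and $w:=z$. For $n\geq 1$, let $M$ be the function field of the irreducible curve $\Gamma_{n-1}$ and put $w:=\phi(a_{n-1})\in M$. The morphism $\pi$ is finite and flat, and $\Gamma_n\to\Gamma_{n-1}$ is its base change by $w$. So every component of $\Gamma_n$ dominates the base, and it suffices to show that
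$$M[y_2,\ldots,y_N]\big/\big(y_j^d-(w^d-j)\big)_{2\leq j\leq N}$$
is a field. By Kummer theory, this holds if the functions $w^d-j$ generate a subgroup of order $d^{N-1}$ in $M^*/(M^*)^d$. It is therefore enough to find, for each $c\in\Sigma$, a smooth point of the base at which $w-c$ has a simple zero. At such a point, $w^d-j$ has order $1$ if $j=c^d$ and order $0$ otherwise.

This is clear for $n=0$. For $n\geq 1$, choose $a_{n-1}\in\phi^{-1}(c)$. Since $c\not\in\Delta$, we have $a_{n-1}\in\Omega$ by (\ref{eq_trap}). Then $\pi(a_{n-1})\not\in\Delta$, and we can continue backwards. We obtain a chain $(a_0,\ldots,a_{n-1})$ in $\Omega$. Both $\pi$ and $\phi$ are local biholomorphisms at each of its terms. So $\Gamma_{n-1}$ is smooth at this point, with local coordinate $w-c$.
\endproof

\smallskip
\noindent
{\bf $\bullet$ Positive characteristic.}
Here the Frobenius map allows us to make $\phi$ bijective.

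\begin{proposition} \label{prop_p}
Let $N\geq 2$ and let $d\geq 2$ be a power of a prime $p$. Put $\ell:=\sum_{j=1}^N\binom{N-1}{j-1}x_j$. Then the following system over $\mathbb{F}_p$ is thin:
$$g_0:=\ell^d-x_0^d,\qquad g_1:=\ell^d,\qquad g_j:=x_j^d-x_0^{d-1}(x_j+x_{j-1})\quad\text{for }2\leq j\leq N.$$
\end{proposition}
\proof
We work over an algebraic closure $\kappa$ of $\mathbb{F}_p$. The only point of $\Gamma$ with $x_0=0$ is $\infty:=[0:1:0:\cdots:0]$. Neither $x_1$ nor $\ell$ vanishes there, which gives (\ref{eq_disjoint}).

Let $\tau$ be the additive map $y\mapsto y^d$. In the chart $x_0=1$, the equations of $\Gamma$ are $x_{j-1}=(\tau-1)x_j$. So $\Gamma\setminus\{\infty\}$ is an affine line with coordinate $y:=x_N$, and $\Gamma$ is irreducible. On this line, $x_j=(\tau-1)^{N-j}y$, and the binomial formula gives $\ell=\tau^{N-1}y$. Hence
$$\pi(y)=(\tau-1)^{N-1}y\quad\text{and}\quad\phi(y)={y^{d^N}\over y^{d^N}-1}\cdot$$

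The map $\phi:\Gamma(\kappa)\to\P^1(\kappa)$ is bijective. So every point of $\Gamma(\kappa)$ has exactly one possible predecessor in a chain. This gives (T1). It also shows that the last projection $\Gamma_n\to\Gamma$ is finite and bijective. Hence it is a homeomorphism, and (T3) holds.

The matrix $\partial g''/\partial x''$ is triangular with diagonal entries $-x_0^{d-1}$. So $\infty$ is the only non-regular point. We have
$$\pi(\infty)=\infty=\phi(1)\quad\text{and}\quad\pi(1)=\pi(0)=0=\phi(0).$$
The successive predecessors of $\infty$ are therefore $1,0,0,\ldots$ So $\infty$ belongs to no cycle, which gives (T2).
\endproof

The example in the introduction is the case $N=2$, $d=p$ and $\epsilon=p$.

\medskip
\noindent
{\bf $\bullet$ Quadratic systems in every characteristic.}
Here $\pi$ and $\phi$ are two commuting Latt\`es maps.

\begin{proposition} \label{prop_Lattes}
For $N=d=2$, there is a thin system over every algebraically closed field $\kappa$.
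\end{proposition}
\proof
An elliptic curve with complex multiplication has potentially good reduction everywhere, and its endomorphisms reduce to endomorphisms of the same degree \cite[Chapter II]{Silverman}. We apply this to complex multiplication by $\Z[(1+\sqrt{-7})/2]$. We obtain an elliptic curve $E$ over $\kappa$ with two endomorphisms $\alpha,\beta$ of degree $2$ such that $\alpha+\beta=1$. One of them is separable, say $\alpha$.

Let $\pi$ and $\phi$ be the self-maps of $E/\{\pm 1\}\simeq\P^1$ induced by $\alpha$ and $\beta^2$. They have degrees $2$ and $4$. Choose a basis $x_0,x_1,x_2$ of $H^0(\P^1,\Oc(2))$ such that $\pi=[x_0:x_1]$. It identifies $\P^1$ with a smooth conic $\Gamma=\{g_2=0\}$. Quadratic forms in this basis give all sections of $\Oc(4)$. So $\phi=[g_0:g_1]$ for two quadratic forms without common zero on $\Gamma$, and (\ref{eq_disjoint}) holds.

By choosing signs successively, we can lift any chain to a sequence $(e_n)$ in $E$ such that
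$$\alpha e_{n+1}=\beta^2e_n.$$
Since $\alpha+\beta=1$, for each $n$ there are $\lambda,\lambda'\in\Z[\alpha]$ with $\lambda\alpha^n+\lambda'\beta^{2n}=1$. The point $e:=\lambda e_0+\lambda'e_n$ satisfies $e_j=\alpha^{n-j}\beta^{2j}e$ for $0\leq j\leq n$. Conversely, this formula defines a chain for every $e\in E$. So $\Gamma_n$ is an image of $E$, which gives (T3).

Let $E'\subset E(\kappa)$ be the subgroup of points killed by some element of $1+\alpha\Z[\alpha]$. It meets $\ker\alpha$ only at $0$. The lift of a cycle can be chosen periodic, with $e_0$ prescribed, if we double the period. If $m$ is a period of this lift, each $e_n$ is killed by $\beta^{2m}-\alpha^m$ and hence belongs to $E'$. Since $\alpha$ is injective on $E'$, the point $e_n$ determines $e_{n+1}$. This gives (T1).

Finally, let $\omega$ be the non-zero point of $\ker\alpha$ and let $e\in E'$. We have $-2e\not=\omega$ because $\omega\not\in E'$. So $\pm e$ and $\pm(e+\omega)$ are two distinct points in a fibre of $\pi$. They correspond to two distinct roots of the quadratic polynomial $g_2(x_0,x_1,\cdot)$. Hence $\partial g_2/\partial x_2$ does not vanish at $\pm e$, which gives (T2).
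\endproof

\noindent
{\bf Proof of Theorem \ref{th_main}.}
By Propositions \ref{prop_zero}, \ref{prop_p} and \ref{prop_Lattes}, there is in each case a thin system $g$ over $\tilde k$. Fix $\epsilon\in k$ with $0<|\epsilon|<1$. When $G$ runs over the lifts of $g$ to $k^\circ$, the maps $f=[\epsilon G':G'']$ form a non-empty open set of endomorphisms of degree $d$.

Let $k'$ be an extension of $k$ and $L$ its completed algebraic closure. Theorem \ref{th_criterion} applies to $f$ over $L$. The action of $f$ on $\P^{N,\an}_{k'}$ is a factor of its action on $\P^{N,\an}_L$, so it has zero entropy. Every iterate of $f$ has a fixed point in $\P^N(L)$ which is not stable. By Lemma \ref{lemma_stable}, no iterate has good reduction over $k'$.
\hfill $\square$

\section{The equilibrium measure} \label{section_measure}

We end by identifying the canonical invariant measure of our maps. Assume again that $k$ is algebraically closed and that $g$ is thin.

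Let $\xi$ be the Gauss point of $\P^{N,\an}_k$. Its reduction is the generic point of $\P^N_{\tilde k}$. The {\it equilibrium measure} $\mu$ of $f$, constructed by Chambert-Loir \cite{CL}, is the weak limit of the probability measures $d^{-Nn}(f^n)^*\delta_\xi$. The $n$-th measure is supported on $f^{-n}(\xi)$. We call a point $x$ {\it divisorial} if the residue field of $\Hc(x)$ has transcendence degree $N$ over $\tilde k$.

For a rational function of zero entropy on $\P^1$, the measure $\mu$ is the Dirac mass at a divisorial point, and this point provides the model \cite{FR}. The following result shows where that picture breaks down in higher dimension.

\begin{proposition}
The measure $\mu$ is the Dirac mass at the point $\zeta$ of Lemma \ref{lemma_generic}. This point is not divisorial.
\end{proposition}
\proof
The second assertion follows from Lemma \ref{lemma_generic}, since $N\geq 2$. Let $C$ be the set of points $x$ with $v(x)\leq|\epsilon|$ and $\red(x)=\eta$. It is compact, because it is obtained from $\{v\leq|\epsilon|\}$ by removing the open sets $B_a$ with $a\in\Gamma(\tilde k)$.

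Suppose that $f(x)\in C\cup\{\xi\}$. Then $u(f(x))=1$, so $v(x)\leq|\epsilon|$ by (\ref{eq_escape}). By (\ref{eq_lift}), $\phi(\red(x))$ is the generic point of $\P^1$. Hence $x\in C$. We deduce by induction that $f^{-n}(\xi)$ is contained in $\bigcap_{0\leq j<n}f^{-j}(C)$. These compact sets decrease, and their intersection is $\{\zeta\}$ by Lemma \ref{lemma_generic}. So $\mu=\delta_\zeta$.
\endproof

\end{document}
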